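\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Hc}{\mathrm H}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\di}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathscr L}
\DeclareMathOperator{\supp}{supp}
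\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title[Spectral rigidity and spectral gaps]{Spectral rigidity and spectral gaps for manifolds with Ricci bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplacian on complete manifolds $M^n$ whose Ricci curvature is asymptotically at least $-(n-1)$. We show that if the essential spectrum begins at $\frac{(n-1)^2}{4}$, then it is the whole half-line $\big[\frac{(n-1)^2}{4},\infty\big)$. The result localizes to an end, and removes the integrability and volume assumptions from a theorem of Mari, Ranieri, Sampaio and Vit\'orio. Under their assumptions, we prove that the Laplacian of $M$ contains a unitary copy of the Laplacian of $\HH^n$. We also construct manifolds with $\Sec\ge-1$, any prescribed bottom spectrum $0<\lambda<\max\{n-2,\frac14\}$, and a spectral gap at arbitrarily high energy. This answers a question of the same authors negatively in every dimension, and settles it for every $\lambda$ when $n=2,3$.
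\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $M$ is a connected, complete Riemannian manifold of dimension $n\ge2$, and $r$ is the distance from an origin $o$. We write $\sigma(M)$ and $\sigma_\ess(M)$ for the spectrum and the essential spectrum of $-\Delta$ on $L^2(M)$. For an open set $\Omega$, we denote by $|\Omega|$ its volume and by $\lambda(\Omega)$ the bottom of its Dirichlet spectrum. An end is an unbounded component of the complement of a compact set, and $B_R=B_R(o)$. We set
\[
m\doteq n-1,\qquad \lambda_*\doteq\frac{(n-1)^2}{4}.
\]
The Laplacian of the hyperbolic space $\HH^n$ is absolutely continuous, with infinite multiplicity on $\sigma(\HH^n)=[\lambda_*,\infty)$.

By a theorem of Lu \& Zhou \cite{luzhou}, a non-compact manifold with asymptotically non-negative Ricci curvature has spectrum $[0,\infty)$. A negative lower bound gives much less. If $\Ric\ge-(n-1)$, then $\lambda(M)\le\lambda_*$ by Cheng's theorem \cite{cheng}, but the spectrum can have gaps. Lott \cite{lott} found examples of finite volume with infinitely many gaps, and Schoen \& Tran \cite{schoentran} found examples of bounded geometry with arbitrarily many. Mari, Ranieri, Sampaio and Vit\'orio \cite{mrsv} asked whether the gaps must eventually stop when the manifold is large:

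\begin{question}\label{Q1}
If $\Ric\ge-(n-1)$ and $|M|=\infty$, does $\sigma(M)$ contain a half-line?
\end{question}

\begin{question}\label{Q2}
If $\Ric\ge-(n-1)$ and $\lambda(M)=\lambda>0$, does $\sigma(M)$ contain $[c,\infty)$ for some $c=c(n,\lambda)$?
\end{question}

Their main theorem answers Question \ref{Q2} for $\lambda=\lambda_*$.

\begin{theorem}[\cite{mrsv}]\label{thm_mrsv}
Assume that
\begin{equation}\label{eq_H}
\Ric\ge-(n-1)\Hc(r),\qquad \Hc\ \text{continuous and non-increasing},\qquad \Hc-1\in L^1(\R^+),
\end{equation}
and that $M$ has an end $E$ with $|E|=\infty$ and $\lambda(E)=\lambda_*$. Then $\sigma_\ess(M)\supset[\lambda_*,\infty)$.
\end{theorem}

We improve this theorem in two directions, by weakening its hypotheses and by strengthening its conclusion, and we then show that both questions have a negative answer. Our main result needs information only on a sequence of large balls.

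\begin{theorem}\label{thm_main}
Assume that there are points $x_j\in M$ and positive numbers $R_j\to\infty$, $\eps_j\to0$ such that
\[
\Ric\ge-(n-1)(1+\eps_j)\qquad\text{on } B_{R_j}(x_j),
\]
and that one of the following holds:
\[
\mathrm{(a)}\ \ \liminf_{j\to\infty}\lambda\big(B_{R_j}(x_j)\big)\ge\lambda_*,
\qquad\quad
\mathrm{(b)}\ \ \liminf_{j\to\infty}\frac1{R_j}\log\frac{|B_{R_j}(x_j)|}{|B_1(x_j)|}\ge n-1.
\]
Then $\sigma_\ess(M)\supset[\lambda_*,\infty)$.
\end{theorem}

\begin{corollary}\label{cor_end}
Let $E$ be an end on which $\liminf_{x\to\infty}\Ric_x\ge-(n-1)$. If
\begin{equation}\label{eq_alt}
\lim_{R\to\infty}\lambda(E\setminus\overline B_R)\ge\lambda_*
\qquad\text{or}\qquad
\limsup_{R\to\infty}\frac{\log|E\cap B_R|}{R}\ge n-1,
\end{equation}
then $\sigma_\ess(M)\supset[\lambda_*,\infty)$. In particular, under the same curvature assumption,
\[
\inf\sigma_\ess(M)=\lambda_*\quad\Longleftrightarrow\quad\sigma_\ess(M)=[\lambda_*,\infty),
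\]
and $\lambda(M)=\lambda_*$ implies $\sigma(M)=[\lambda_*,\infty)$.
\end{corollary}

\begin{remark}
Thus Theorem \ref{thm_mrsv} holds for any $\Hc\to1$, whatever the rate, and also for ends of finite volume. The second alternative in \eqref{eq_alt} should be compared with the work of Kumura \cite{kumura}, who obtained the same inclusion by combining an averaged Ricci bound with a volume growth condition on an end.
\end{remark}

Theorems \ref{thm_mrsv} and \ref{thm_main} concern the spectrum as a set. The integrability condition in \eqref{eq_H} turns out to control the operator itself.

\begin{theorem}\label{thm_ac}
Under the assumptions of Theorem \ref{thm_mrsv}, $L^2(M)$ has a reducing subspace on which $\Delta$ is unitarily equivalent to the Laplacian of $\HH^n$. In particular, if \eqref{eq_H} holds and $\lambda(M)=\lambda_*$, then the absolutely continuous part of $\Delta$ is unitarily equivalent to the Laplacian of $\HH^n$.
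\end{theorem}

\begin{example}
Here, integrability cannot be replaced by $\Hc\to1$. Let $0\le W\in C_c^\infty(0,1)$ be non-zero, and set $V(r)=\sum_{j\ge1}j^{-1/2}W(r-j!)$. By \cite[Theorem 1.6]{kls}, the operator $-\di^2/\di r^2+V$ on $\R^+$ has no absolutely continuous spectrum. Let $f_0=(\sinh r)^{m/2}$, solve $f''=(f_0''/f_0+V)f$ with $f=f_0$ near $0$, and let $M$ be $\R^n$ with the metric $\di r^2+f^{4/m}g_{\mathbb S^m}$.

The function $y=f'/f-f_0'/f_0$ solves $y'+(m\coth r+y)y=V$, so $y\ge0$ and $y,y'\to0$. Hence $\Sec\to-1$ and $\Delta r\ge m$. The latter gives $\lambda(M)\ge\lambda_*$, so $\sigma(M)=[\lambda_*,\infty)$ by Corollary \ref{cor_end}. On the other hand, separation of variables yields operators whose potentials differ from $\lambda_*+V$ by functions integrable at infinity. By the Kato--Birman theorem, $M$ has no absolutely continuous spectrum.
\end{example}

We now turn to non-maximal values of the bottom spectrum.

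\begin{theorem}\label{thm_gap}
Let $n\ge2$ and $0<\lambda<\max\{n-2,\frac14\}$. For each $c>0$ there exists a complete manifold $M^n$, with bounded curvature and positive injectivity radius, such that
\[
\Sec\ge-1,\qquad\lambda(M)=\lambda,\qquad[c,\infty)\not\subset\sigma(M).
\]
\end{theorem}

\begin{remark}
For $n=2,3$ we have $\max\{n-2,\frac14\}=\lambda_*$. In these dimensions, therefore, the answer to Question \ref{Q2} is positive exactly for the maximal value of $\lambda$. For $n\ge4$ we do not settle the range $n-2\le\lambda<\lambda_*$. It would need a different construction: our examples have infinitely many ends of infinite volume, which Li \& Wang \cite{liwang} showed to be impossible when $n\ge3$ and $\lambda(M)\ge n-2$. We also leave open whether a single manifold with $\Ric\ge-(n-1)$ and $\lambda(M)>0$ can have a divergent sequence of gaps, as well as the question on embedded eigenvalues raised in \cite{mrsv}.
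\end{remark}

Question \ref{Q1} is simpler, and is answered in Example \ref{ex_Q1} by a variant of Lott's construction.

\medskip

Let us describe the proofs. In \cite{mrsv}, the singularities of $\Delta r$ are avoided by replacing $r$ with a function of the Green kernel. To prove Theorem \ref{thm_main} we keep a distance function $\rho$, and measure the error in Weyl's criterion in $H^{-1}$. Weak forms of the criterion were used by Charalambous \& Lu \cite{charlu} and Krej\v ci\v r\'ik \& Lu \cite{krelu}. The point here is that if $\Delta\rho\le a$, then the measure $a-\Delta\rho$ is automatically a bounded quadratic form on $H^1$.

For Theorem \ref{thm_ac} we bound the spectral density from below by the amplitude of an outgoing wave, and use that the logarithm of the amplitude is subharmonic in the wave number. This idea comes from the theory of Schr\"odinger operators, see Killip \cite{killip}, Denisov \cite{denisov1,denisov2} and Laptev, Naboko \& Safronov \cite{lns}. In our setting, the lower bound for the amplitude is supplied by Laplacian comparison and by Li \& Wang's volume estimate. We obtain infinite multiplicity by placing sources along different rays and taking a determinant.

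The manifolds in Theorem \ref{thm_gap} are modelled on a tree. Its edges are long necks with a periodically perturbed warping function, as in Lott's cusps \cite{lott}, and they damp waves whose energy lies in a gap of a Hill operator. The damping is slow compared to the branching. We overcome this by using abelian coverings as vertices, so that their symmetry makes the resolvent bound in \cite{aenss} uniform in the number of branches.

Section \ref{sec_prelim} collects the tools that we need. Theorem \ref{thm_main} and its corollary are proved in Section \ref{sec_main}, Theorem \ref{thm_ac} in Section \ref{sec_ac}, and Theorem \ref{thm_gap} in Section \ref{sec_gap}.

\section{Preliminaries}\label{sec_prelim}

Norms without a subscript are $L^2$ norms, or operator norms on $L^2$.

\subsection{Bottom spectrum}\label{sub_bottom}
We shall use three standard facts.
\begin{itemize}
\item[(B1)] If $u>0$ satisfies $\Delta u+\lambda u\le0$ on $\Omega$, then $\int|\nabla\phi|^2\ge\lambda\int\phi^2$ for compactly supported $\phi$. The support of $\phi$ may meet a smooth part of $\partial\Omega$ on which $u$ has zero normal derivative. Conversely, a non-compact $M$ carries such a $u$ with $\lambda=\lambda(M)$, so the bottom spectrum does not decrease on passing to a covering.
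\item[(B2)] If $\sum\chi_\alpha^2=1$ is a locally finite sum of squares of Lipschitz functions, then
\[
\int|\nabla\phi|^2=\sum_\alpha\int|\nabla(\chi_\alpha\phi)|^2-\int\phi^2\sum_\alpha|\nabla\chi_\alpha|^2.
\]
\item[(B3)] A $(1+\delta)$-bi-Lipschitz change of metric multiplies the bottom spectrum by $1+O(\delta)$.
\end{itemize}

\subsection{Comparison from an arbitrary point}

\begin{lemma}\label{lem_comp}
Assume \eqref{eq_H}, let $x\in M$ and set $\rho=\dist(x,\cdot)$.
\begin{itemize}
\item[(i)] Let $h_x''(s)=\Hc(|s-r(x)|)h_x(s)$, $h_x(0)=0$, $h_x'(0)=1$. Then $\sinh s\le h_x(s)\le Ce^s$ and $|B_s(x)|\le Ce^{ms}$, with $C$ independent of $x$ and $s$.
\item[(ii)] There is $c>0$ such that, for all large $\kappa$, some $w\in C^2([\frac12,\infty))$ satisfies
\[
c\,e^{-(\kappa+\frac m2)s}\le w(s)\le e^{-(\kappa+\frac m2)s},\qquad|w'|\le4\kappa w,
\]
and $\Delta w(\rho)\ge(\kappa^2-\lambda_*)w(\rho)$ weakly on $\{\rho>\frac12\}$.
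\end{itemize}
\end{lemma}

\begin{proof}
Since $r\ge|\rho-r(x)|$, we have $\Ric\ge-m\Hc(|\rho-r(x)|)$. The Laplacian and volume comparison theorems therefore apply at $x$, with model function $h_x$. The function $y=h_x'/h_x-\coth s$ vanishes at $0$ and solves
\[
y'+(2\coth s+y)y=\Hc(|s-r(x)|)-1\ge0.
\]
Hence $y\ge0$ and $y(s)+2\int_0^sy\le2\|\Hc-1\|_{L^1}$, which gives (i).

The function $b=m(h_x'/h_x-1)$ is non-negative, bounded and integrable on $[\frac12,\infty)$, and $\Delta\rho\le m+b(\rho)$. For $\kappa\ge\max\{\frac m2,\sup b\}$, let
\[
v'+(2\kappa-b)v=\Big(\kappa+\frac m2\Big)b,\qquad v\big(\tfrac12\big)=0.
\]
Then $v\ge0$ and $v'+\kappa v\le2\kappa b$, so $v\le2\sup b$ and $\int v\le2\int b$. The decreasing function $w(s)=\exp\{-(\kappa+\frac m2)s-\int_{1/2}^sv\}$ obeys the stated bounds, and
\[
w''+(m+b)w'+(\lambda_*-\kappa^2)w=v^2w\ge0.\qedhere
\]
\end{proof}

\subsection{Hill operators and resolvent bounds}
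Let $p>0$ be a smooth, non-constant, $1$-periodic function on $\R$ which equals $1$ near the integers. It can be chosen arbitrarily $C^2$-close to $1$.

\begin{lemma}\label{lem_hill}
Let $h=p$ or $h=e^rp$, and set $q=(h^{m/2})''/h^{m/2}$. The spectrum of $-\di^2/\di r^2+q$ on $\R$ has a divergent sequence of gaps.
\end{lemma}

\begin{proof}
The potential $q$ is periodic, and it is constant near $0$. If it were constant everywhere, uniqueness for the equation $f''=qf$ would give $p\equiv1$. So $q$ is not real analytic. A periodic potential with finitely many gaps is real analytic \cite{trubowitz}, and the gaps of a periodic potential accumulate only at infinity.
\end{proof}

\begin{example}\label{ex_Q1}
Let $M=\R\times\TT^m$ with the metric $\di r^2+(1+r^2)^{-1/m}p(r)^2g_{\TT}$, where $g_\TT$ is flat. The volume is infinite and the curvature is bounded. Since the fibres shrink to points at both ends, $-\Delta$ has compact resolvent on the functions with zero mean on each fibre. On functions of $r$ it is equivalent to $-\di^2/\di r^2+q+o(1)$, with $q$ as in Lemma \ref{lem_hill} for $h=p$. Thus $\sigma_\ess(M)$ has a divergent sequence of gaps. After scaling so that $|\Sec|\le1$, we obtain a negative answer to Question \ref{Q1}.
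\end{example}

We next recall the weak $L^1$ estimate in \cite[Lemma 3.1]{aenss}, which goes back to Naboko. If $\LL$ is self-adjoint and $T_1,T_2$ are Hilbert--Schmidt, then for all $\eta,s>0$
\[
\big|\{t\in\R:\|T_1(\LL-t-\ii\eta)^{-1}T_2\|_\HS>s\}\big|\le\frac Cs\|T_1\|_\HS\|T_2\|_\HS,
\]
with $C$ universal. Suppose that $\LL\ge0$, let $I\subset\R^+$ be a compact interval, and let $P$ be the spectral projection of $\LL$ for $[0,\max I+1]$. For $t\in I$, the resolvent has norm at most $1$ on the range of $1-P$. Hence, for any orthogonal projections $\Pi,\Pi'$,
\begin{equation}\label{eq_weak}
\big|\{t\in I:\|\Pi(\LL-t-\ii\eta)^{-1}\Pi'\|>1+s\}\big|\le\frac Cs\|\Pi P\|_\HS\|\Pi'P\|_\HS.
\end{equation}

\section{Proof of the Main Result}\label{sec_main}

The following lemma turns a single function into approximate eigenfunctions for a whole half-line.

\begin{lemma}\label{lem_weyl}
Let $\rho$ be a Lipschitz function on an open set $\Omega\subset M$, with $|\nabla\rho|=1$ a.e. and $\Delta\rho\le a$ weakly, for a constant $a>0$. Let $f\not\equiv0$ be a real Lipschitz function with compact support, such that the closed $1$-neighbourhood of $\supp f$ lies in $\Omega$. Assume that
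\[
X\doteq\nabla f+\frac a2f\nabla\rho\qquad\text{satisfies}\qquad\|X\|\le\delta\|f\|,\quad\delta\le1.
\]
Then for each $\lambda\ge a^2/4$ there is $\tau\in\sigma(M)$ with
\begin{equation}\label{eq_close}
\frac{|\tau-\lambda|}{\sqrt{1+\tau}}\le\eta\doteq\big(1+\sqrt{2a+6}\big)\sqrt{\delta(1+\lambda)}.
\end{equation}
\end{lemma}

\begin{proof}
The distribution $\mu=a-\Delta\rho$ is a non-negative Radon measure, and
\begin{equation}\label{eq_mu}
\int\psi\,\di\mu=\int a\psi+\langle\nabla\psi,\nabla\rho\rangle\qquad\forall\,\psi\in\mathrm{Lip}_c(\Omega).
\end{equation}
Let $v\in C_c^\infty(M;\mathbb C)$ and $\chi=(1-\dist(\cdot,\supp f))_+$. The choices $\psi=f^2$ and $\psi=\chi^2|v|^2$ give
\begin{equation}\label{eq_mubounds}
\int f^2\di\mu=2\int f\langle X,\nabla\rho\rangle\le2\delta\|f\|^2,
\qquad
\int_{\supp f}|v|^2\di\mu\le(a+3)\|v\|_{H^1}^2.
\end{equation}
Write $\lambda=a^2/4+\beta^2$, and set $z=a/2-\ii\beta$ and $u=fe^{\ii\beta\rho}$. Then $z(a-z)=|z|^2=\lambda$ and $\nabla u=e^{\ii\beta\rho}X-zu\nabla\rho$. Extending the metric bilinearly and using \eqref{eq_mu} with $\psi=uv$, we get
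\[
\int u\langle\nabla\rho,\nabla v\rangle=\int uv\,\di\mu-(a-z)\int uv-\int e^{\ii\beta\rho}v\langle X,\nabla\rho\rangle.
\]
Therefore,
\[
\int\langle\nabla u,\nabla v\rangle-\lambda\int uv=\int e^{\ii\beta\rho}\langle X,\nabla v+zv\nabla\rho\rangle-z\int uv\,\di\mu.
\]
By \eqref{eq_mubounds} and the Cauchy--Schwarz inequality, the right-hand side has modulus at most $\eta\|u\|\|v\|_{H^1}$. Since $C_c^\infty(M)$ is dense in $H^1(M)$, this says that
\[
\|(-\Delta-\lambda)(1-\Delta)^{-1/2}u\|\le\eta\|u\|.
\]
The spectral theorem gives \eqref{eq_close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
In this proof, balls are centered at $x_j$ and $\rho=\dist(x_j,\cdot)$. We first check that (a) implies (b), by the argument of Brooks \cite{brooks}. For $b>0$, the test function $e^{-b\rho/2}\min\{1,R_j-\rho\}_+$ gives
\[
\sqrt{\lambda(B_{R_j})}\le\frac b2+e^{b-bR_j/2}\left(\frac{|B_{R_j}|}{|B_1|}\right)^{1/2}.
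\]
If (b) fails, then for some $b<m$ the last term tends to zero along a subsequence, so (a) fails too.

Assume (b). Fix $L\ge5$ and set $a=m+\frac1{2L}$. By Laplacian comparison, there is $s_0\ge3$ such that, for all large $j$,
\[
\Delta\rho\le a\qquad\text{weakly on }\ \Omega=\{s_0-2<\rho<R_j\}.
\]
Write $|B_R|=\int_0^Re^{as}w(s)\di s$. For $0\le\phi\in C_c^\infty(s_0-2,R_j)$, formula \eqref{eq_mu} with $\psi=\phi(\rho)e^{-a\rho}$ gives $\int\phi'w\ge0$. We may thus take $w$ non-increasing on $(s_0-2,R_j)$. We claim that, for large $j$,
\begin{equation}\label{eq_slow}
w(s+L)>\tfrac12w(s)\qquad\text{for some }s\in[s_0,R_j-L-2].
\end{equation}
If not, then $w(s)\le C2^{-s/L}w(s_0)$ on $[s_0,R_j)$. Also, $w(s_0)\le|B_{s_0}|\le C|B_1|$ by monotonicity and the Bishop--Gromov theorem. Hence
\[
|B_{R_j}|\le Ce^{(a-\frac{\log2}{L})R_j}|B_1|,
\]
with $C$ independent of $j$. As $a-\frac{\log2}L<m$, this contradicts (b) for large $j$.

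With $s$ as in \eqref{eq_slow}, let $f=e^{-a\rho/2}\sin\frac{\pi(\rho-s)}L$ on $\{s\le\rho\le s+L\}$, and $f=0$ elsewhere. Then
\[
\|X\|^2\le\frac{\pi^2}{2L}w(s),\qquad\|f\|^2\ge\frac L2w(s+L)>0,
\]
so Lemma \ref{lem_weyl} applies with $\delta=\sqrt2\pi/L$. Letting $L\to\infty$, we see that each $\lambda>\lambda_*$ is a limit of points of $\sigma(M)$. Thus $[\lambda_*,\infty)\subset\sigma(M)$. None of these points is isolated, so they belong to $\sigma_\ess(M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_end}]
If the first condition in \eqref{eq_alt} holds, then (a) holds for any divergent sequence $x_j\in E$ with $R_j=r(x_j)/2$.

Assume the second one, and write $V(s)=|E\cap B_s|$. Fix $0<b<m$, and take any $R>3$ so large that $\log(1+e^{bR})<m(R-3)$. Suppose that $|B_R(x)|\le e^{bR}|B_1(x)|$ for all $x\in E$ outside a compact set. For large $s$, choose a maximal $2$-separated subset of $E\cap\partial B_s$. The unit balls around its points are disjoint and lie in $E\cap B_{s+1}$, while the balls of radius $R$ cover $E\cap(B_{s+R-2}\setminus B_s)$. So
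\[
V(s+R-2)\le(1+e^{bR})V(s+1),
\]
and iteration contradicts \eqref{eq_alt}. Hence there are arbitrarily distant points $x\in E$ with $|B_R(x)|>e^{bR}|B_1(x)|$. Letting $b\uparrow m$ and $R\to\infty$, with $r(x)\ge2R$, we obtain balls satisfying the curvature assumption of Theorem \ref{thm_main} and (b).

The last assertions follow from the formula $\inf\sigma_\ess(M)=\lim_{R\to\infty}\lambda(M\setminus\overline B_R)$.
\end{proof}

\section{Proof of Theorem \ref{thm_ac}}\label{sec_ac}

We start with an abstract criterion.

\begin{lemma}\label{lem_szego}
Let $A\ge0$ be self-adjoint, and set $R(k)=(A-k^2)^{-1}$ for $\Imm k>0$. Given vectors $f_1,\dots,f_N$ and an orthonormal system $\{e_{j,l}:j\ge0,\ 1\le l\le N\}$, define the $N\times N$ matrices
\[
a_j(k)=e^{-\ii kj}\big(\langle R(k)f_i,e_{j,l}\rangle\big)_{l,i}.
\]
Assume that the $a_j$ are bounded, uniformly in $j$, on each half-plane $\{\Imm k\ge\eps\}$ with $\eps>0$, and that $c_0\doteq\inf_j|\det a_j(\ii\kappa)|>0$ for some $\kappa>0$. Then the absolutely continuous part of $A$ has multiplicity at least $N$ almost everywhere on $(0,\infty)$.
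\end{lemma}

\begin{proof}
For $0<\eps\le\kappa/2$ and $k=s+\ii\eps$, let $F_\eps(s)$ be $2\eps$ times the Gram matrix of the vectors $R(k)f_i$. The weights $p_j=(1-e^{-2\eps})e^{-2\eps j}$ have sum $1$, and Bessel's inequality gives $F_\eps\ge\sum_jp_ja_j^*a_j$. Since $\log\det$ is monotone and concave,
\[
\log\det F_\eps(s)\ge2\sum_jp_j\log|\det a_j(s+\ii\eps)|.
\]
Let $P_\eps(s)=\frac1\pi\frac{\kappa-\eps}{s^2+(\kappa-\eps)^2}$ be the Poisson kernel of $\{\Imm k>\eps\}$ at $\ii\kappa$. On this half-plane, the functions $\log|\det a_j|$ are subharmonic and uniformly bounded above. Hence
\begin{equation}\label{eq_entropy}
\int_\R P_\eps\log\det F_\eps\,\di s\ge2\log c_0.
\end{equation}

Let $\Sigma$ be the matrix spectral measure of $f_1,\dots,f_N$, and let $\Sigma'$ be the density of its absolutely continuous part. By Fatou's theorem on non-tangential limits, for a.e. $s$
\[
F_\eps(s)=\int\frac{2\eps\,\di\Sigma(\tau)}{|\tau-k^2|^2}\longrightarrow\frac{\pi}{|s|}\Sigma'(s^2)\qquad\text{as }\eps\to0.
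\]
One of the two factors in $|\tau-k^2|=|\sqrt\tau-k||\sqrt\tau+k|$ is at least $|s|$, so
\[
\int_\R s^2\tr F_\eps(s)\,\di s\le4\pi\sum_i\|f_i\|^2.
\]
Since $\log^+\det F_\eps\le N\log^+(s^2\tr F_\eps)+N\log^+s^{-2}$, the functions $\log^+\det F_\eps$ are bounded in $L^2(P_0\,\di s)$, and hence uniformly integrable. Moreover, $P_\eps\le4P_0$ and $P_\eps\to P_0$. We pass to the limit in \eqref{eq_entropy}, using Vitali's theorem for the positive parts and Fatou's lemma for the negative ones:
\[
\int_\R P_0(s)\log\det\Big(\frac\pi{|s|}\Sigma'(s^2)\Big)\di s\ge2\log c_0.
\]
Thus $\Sigma'$ has rank $N$ a.e. on $(0,\infty)$, which proves the claim.
\end{proof}

Assume now the hypotheses of Theorem \ref{thm_mrsv}. Passing to a smaller end, we may suppose that $\partial E$ is smooth, $|E|=\infty$ and $\lambda(E)\ge\lambda_*$. Fix $s_0$ with $\partial E\subset B_{s_0}$. By \cite[Theorem 1.4]{liwang}, an end of infinite volume with $\lambda(E)>0$ satisfies $|E\cap B_R|\ge c\exp\{2R\sqrt{\lambda(E)}\}$ for large $R$. In our case,
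\begin{equation}\label{eq_liwang}
|E\cap B_R|\ge ce^{mR}.
\end{equation}

For a unit vector $\theta\in T_oM$, let $\gamma_\theta(s)=\exp_o(s\theta)$, and let $J(s,\theta)$ be the volume density in polar coordinates, set equal to $0$ past the cut locus. By Bishop's theorem, $J(s,\theta)/h_o(s)^m$ decreases to a limit $J_\infty(\theta)\in[0,1]$ as $s\to\infty$. Define
\[
\Theta=\{\theta:\gamma_\theta(s_0)\in E,\ J_\infty(\theta)>0\},\qquad\di\nu=J_\infty\,\di\theta.
\]
For $\theta\in\Theta$, the geodesic $\gamma_\theta$ is a ray which stays in $E$ for $s\ge s_0$. By dominated convergence, $|E\cap B_R|/\int_0^Rh_o^m\to\nu(\Theta)$. So $\nu(\Theta)>0$ by \eqref{eq_liwang} and Lemma \ref{lem_comp}. For a Borel set $\Theta'\subset\Theta$, the set
\[
\Omega_s(\Theta')=\{\gamma_\theta(s'):\theta\in\Theta',\ s\le s'<s+1\}
\]
satisfies
\begin{equation}\label{eq_sector}
|\Omega_s(\Theta')|\ge\nu(\Theta')\sinh^ms.
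\end{equation}
Finally, let $b_\theta(x)$ be the Busemann function of $\gamma_\theta$, that is, the decreasing limit of $\dist(x,\gamma_\theta(s))-s$.

\begin{lemma}\label{lem_sources}
For each $N$ there are $L\ge s_0+1$, points $x_1,\dots,x_N\in E$ with $r(x_i)=t\doteq L+5$, and disjoint Borel sets $\Theta_1,\dots,\Theta_N\subset\Theta$ of positive measure, such that
\[
\dist(\gamma_\theta(t),x_l)\le1,\qquad b_\theta(x_i)\ge-L-1\qquad\text{for all }\theta\in\Theta_l,\ i\ne l.
\]
\end{lemma}

\begin{proof}
Fix $x\in M$ and $L>0$. As $s\to\infty$, the sets $\Theta^s=\{\theta\in\Theta:\dist(x,\gamma_\theta(s))<s-L\}$ increase to $\{\theta\in\Theta:b_\theta(x)<-L\}$. Moreover, $\Omega_s(\Theta^s)\subset B_{s+1-L}(x)$. By \eqref{eq_sector} and Lemma \ref{lem_comp},
\[
\nu\big(\{\theta\in\Theta:b_\theta(x)<-L\}\big)\le Ce^{-mL},
\]
with $C$ independent of $x$. Choose $L\ge s_0+1$ with $N^2Ce^{-mL}<\nu(\Theta)$. By Fubini's theorem, the tuples $(\theta_1,\dots,\theta_N)\in\Theta^N$ such that $b_{\theta_l}(\gamma_{\theta_i}(t))\ge-L$ for all $i\ne l$ form a set of positive measure.

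Split $E\cap\{r=t\}$ into finitely many Borel pieces of diameter at most $1$. For some pieces $U_1,\dots,U_N$, the above tuples with $\gamma_{\theta_i}(t)\in U_i$ for all $i$ still have positive measure. Pick $x_i\in U_i$, and let $\Theta_l$ consist of all $\theta\in\Theta$ satisfying the required inequalities. Since $b_\theta$ is $1$-Lipschitz, $\prod_l\Theta_l$ contains these tuples, so each factor has positive measure. The factors are disjoint, because $b_\theta(x_l)\le1-t<-L-1$ for $\theta\in\Theta_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ac}]
Let $\Delta_E$ be the Dirichlet Laplacian of $E$, and let $A=-\Delta_E-\lambda_*\ge0$. The operators $\cos(s\sqrt A)$ are contractions with unit propagation speed, and
\[
R(k)=\frac\ii k\int_0^\infty e^{\ii ks}\cos(s\sqrt A)\,\di s.
\]
Therefore, for $U,U'\subset E$,
\begin{equation}\label{eq_decay}
\|\one_UR(k)\one_{U'}\|\le\frac{e^{-\dist(U,U')\Imm k}}{|k|\Imm k}.
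\end{equation}

Fix $N$ and the objects in Lemma \ref{lem_sources}, and set $\rho_i=\dist(x_i,\cdot)$. Choose smooth functions $\zeta_i:E\to[0,1]$ which vanish near $\partial E\cup\overline B_{1/2}(x_i)$ and equal $1$ outside $B_L\cup B_1(x_i)$. For large $\kappa$, let $w_i=w(\rho_i)$ be given by Lemma \ref{lem_comp} at $x_i$. The constants below do not depend on $\kappa$ or $j$. We have, weakly on $E$,
\[
(-\Delta-\lambda_*+\kappa^2)(\zeta_iw_i)\le f_i\doteq\big|2\langle\nabla\zeta_i,\nabla w_i\rangle+w_i\Delta\zeta_i\big|,
\]
where $\|f_i\|\le C\kappa$ and $\supp f_i\subset\overline B_L\cup\overline B_1(x_i)\subset\overline B_{t+1}$. The volume bound in Lemma \ref{lem_comp} shows that $\zeta_iw_i\in H_0^1(E)$. Testing with $(\zeta_iw_i-R(\ii\kappa)f_i)_+$ and using $A\ge0$, we obtain
\begin{equation}\label{eq_sub}
R(\ii\kappa)f_i\ge\zeta_iw_i.
\end{equation}

Let $e_{j,l}$ be the $L^2$-normalized characteristic function of $\Omega_{j,l}\doteq\Omega_{j+t+1}(\Theta_l)$. These sets are disjoint, and $\dist(\Omega_{j,l},\supp f_i)\ge j$. By \eqref{eq_decay}, the matrices $a_j$ satisfy the boundedness assumption of Lemma \ref{lem_szego}.

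On $\Omega_{j,i}$ we have $\zeta_i=1$ and $\rho_i\le j+3$. So \eqref{eq_sub} and \eqref{eq_sector} give
\[
a_j(\ii\kappa)_{ii}\ge c\,e^{\kappa j}e^{-(\kappa+\frac m2)(j+3)}|\Omega_{j,i}|^{1/2}\ge c'e^{-3\kappa}.
\]
If $l\ne i$, then $\rho_i\ge r-L-1$ on $\Omega_{j,l}$. Hence $\dist(\Omega_{j,l},\supp f_i)\ge j+4$, and \eqref{eq_decay} gives
\[
|a_j(\ii\kappa)_{li}|\le Ce^{-4\kappa}.
\]
Fix $\kappa$ large. By Gershgorin's theorem, all eigenvalues of $a_j(\ii\kappa)$ have modulus at least $\frac12c'e^{-3\kappa}$, for every $j$. Thus Lemma \ref{lem_szego} applies. As $N$ is arbitrary, the absolutely continuous part of $-\Delta_E$ has infinite multiplicity a.e. on $(\lambda_*,\infty)$. It is therefore unitarily equivalent to $-\Delta_{\HH^n}$.

It remains to pass from $E$ to $M$. Let $\zeta\in C^\infty(M)$ vanish near $M\setminus E$ and equal $1$ on $E\setminus B_L$. Let $P$ be the spectral projection of $\Delta_E$ for a bounded interval. By interior regularity, the operator $\Delta\zeta P-\zeta P\Delta_E=[\Delta,\zeta]P$ maps $L^2(E)$ boundedly into every Sobolev space of functions supported in a fixed compact set. So it is of trace class. By Pearson's theorem \cite[Theorem 6.2.3]{yafaev}, this implies that
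\[
Wu=\lim_{s\to\infty}e^{-\ii s\Delta}\zeta e^{\ii s\Delta_E}u
\]
exists for absolutely continuous vectors $u$ in the range of $P$. By density, it exists for all absolutely continuous $u$. Since $(1-\zeta)P$ is compact and $e^{\ii s\Delta_E}u\rightharpoonup0$, the map $W$ is an isometry. It intertwines the two unitary groups, so its range is the required subspace.

If $\lambda(M)=\lambda_*$, then $|M|=\infty$, so some end has $|E|=\infty$ and $\lambda(E)\ge\lambda_*$. There is no spectrum below $\lambda_*$, and the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm_gap}}\label{sec_gap}

\subsection{Construction of the manifold}
Set $\Lambda=\max\{n-2,\frac14\}$, and note that $\Lambda\le\lambda_*$. We call a complete manifold \emph{$\eps$-good} if $\Sec\ge-1-\eps$ and its bottom spectrum is at least $\Lambda-\eps$.

In this section, $r$ is a coordinate and $\TT^m=\R^m/\Z^m$. For $L=(L_1,\dots,L_m)$, let $C_L$ be $\R\times\TT^m$ with the hyperbolic metric $\di r^2+e^{2r}\sum_bL_b^2\di x_b^2$. A \emph{cusp} is an end of the form $\{r<r_2\}\subset C_L$, and a \emph{funnel} is an end of the form $\{r>r_1\}\subset C_L$. The \emph{shape} of such an end is $L$ up to a scalar factor, and it is \emph{cubic} if all $L_b$ are equal.

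A funnel and a cusp of the same shape can be placed in the same $C_L$. If $r_1<r_2$, we glue them by identifying the two copies of the \emph{neck} $\{r_1<r<r_2\}$ and discarding the rest of both ends. By (B2), a manifold assembled from $\eps$-good pieces along disjoint necks of length at least $T$ is $(\eps+CT^{-2})$-good.

\begin{lemma}\label{lem_block}
Let $\eps>0$ and $1\le a\le m$, and let $\ell$ be large enough. Set $L_b=2\ell$ for $b<a$ and $L_b=\ell$ for $b\ge a$, and let $L'$ be obtained from $L$ by doubling $L_a$. There is a connected $\eps$-good manifold $Q_a$ which is the union of a compact set, two cusps $\{r<-1\}\subset C_L$ and a funnel of shape $L'$. Moreover, there is a continuous map $Q_a\to\TT^m$ which equals $(0,\dots,0,x_a,\dots,x_m)$ on the cusps and $(0,\dots,0,x_{a+1},\dots,x_m)$ on the funnel.
\end{lemma}

\begin{proof}
Represent $\R/\ell\Z$ by $|x|\le\ell/2$, and consider
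\[
D=\{(x,y)\in(\R/\ell\Z)\times\R^+:\varrho\doteq\sqrt{x^2+y^2}\ge1\}
\]
with the metric $y^{-2}(\di x^2+\di y^2)$. Its boundary is a geodesic, and its double $(\Sigma,g_\Sigma)$ is a complete hyperbolic surface with three ends. Near the doubling locus, write $(x,y)=e^{|\tau|}(\cos\varphi,\sin\varphi)$, where the sign of $\tau$ marks the copy of $D$. Then $g_\Sigma=(\di\tau^2+\di\varphi^2)/\sin^2\varphi$.

Choose a smooth convex function $\psi$ with $\psi(\tau)=|\tau|$ for $|\tau|\ge1/\ell$. Let $f=e^{-\psi(\tau)}/\sin\varphi$ on $\{|\tau|<1\}$, and $f=1/y$ elsewhere. On $\Sigma\times\TT^{m-1}$, define
\[
g=g_\Sigma+f^2\sum_{b\ne a}L_b^2\di x_b^2.
\]
The two regions $\{y>e\}$ are the required cusps, with $r=-\log y$ and $x_a=x/\ell$.

\emph{Curvature.} The metric is hyperbolic where $f=1/y$. The functions $u=e^{\pm\tau}/\sin\varphi$ satisfy $\Hess u=ug_\Sigma$, and along any level set of $\tau$ a linear combination of them agrees with $f$ to first order. Since $|\psi'|\le1$ and $\psi''\ge0$, we get
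\[
\Hess f-fg_\Sigma=f(\psi'^2-1-\psi'')\di\tau^2\le0,\qquad\frac{|\nabla f|^2}{f^2}=\psi'^2\sin^2\varphi+\cos^2\varphi\le1.
\]
Each eigenvalue of the curvature operator of $g$ is $-1$, or $-|\nabla f|^2/f^2$, or an eigenvalue of $-f^{-1}\Hess f$. Hence $\Sec\ge-1$.

\emph{Bottom spectrum.} The metric $g$ is $e^{1/\ell}$-bi-Lipschitz to the double of the hyperbolic manifold $D\times\TT^{m-1}$. By (B3), it is enough to estimate the Rayleigh quotient on the latter, with no boundary condition. For functions supported in $\{\varrho>1\}$ it is at least $\lambda_*$, by (B1) with $u=y^{m/2}$.

For functions supported in $\{\varrho<\ell/2\}$, we use $u=(y/\varrho)^\alpha$ with $\alpha=\max\{m-1,\frac12\}$. Its normal derivative vanishes on $\{\varrho=1\}$. Moreover $u=(\cosh d)^{-\alpha}$, where $d$ is the distance from the totally geodesic hypersurface $\{x=0\}$. Thus
\[
-\frac{\Delta u}u=\alpha-\alpha(\alpha+1-m)\tanh^2d\ge\Lambda.
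\]
Since $|\nabla\log\varrho|\le1$, we can combine the two cases by (B2), with cut-off functions whose gradient is $O(1/\log\ell)$. So the bottom spectrum of $g$ is at least $\Lambda-o(1)$ as $\ell\to\infty$.

\emph{The funnel.} The metric $f^{-2}g_\Sigma$ equals $e^{2\psi}(\di\tau^2+\di\varphi^2)$ near the doubling locus and $\di x^2+\di y^2$ elsewhere. It extends smoothly to the circle at infinity $\{y=0\}$, which has length $\ell'=2\ell+O(1)$. The function $1/f$ is a defining function for this circle, with unit gradient along it. Set $r=\log f$. Parametrize the circle with constant speed by $x_a\in\R/\Z$, and extend $x_a$ constantly along the gradient lines of $f$. On the third end we then have
\[
g=\di r^2+e^{2r}\Big(\ell'^2\di x_a^2+\sum_{b\ne a}L_b^2\di x_b^2\Big)+O(e^{-r}),
\]
where the error is measured in the $C^2$ norm of the leading term. Interpolating on a distant unit interval of values of $r$, we make $g$ equal to the metric of $C_{L'}$ near infinity. This changes $g$ by $O(1/\ell)$ in $C^2$, so the result is $\eps$-good for large $\ell$.

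Finally, consider the map $(0,\dots,0,x/\ell,x_{a+1},\dots,x_m)$. On $\{y<1\}$, the component $x/\ell$ omits the value $0\in\R/\Z$ and is therefore null-homotopic. We deform it to be $0$ far out on the third end, and take this last region as the funnel.
\end{proof}

The funnel of $Q_a$ has the shape of the cusps of $Q_{a+1}$. Choose the parameters of $Q_1,\dots,Q_m$ successively, with $\ell_1\ll\dots\ll\ell_m$, so that the corresponding necks are long. Starting from $Q_m$, glue a copy of $Q_a$ to each cusp of each copy of $Q_{a+1}$, for $a=m-1,\dots,1$. We obtain a $2\eps$-good manifold $X$ with $2^m$ equal cubic cusps and one cubic funnel. The maps in Lemma \ref{lem_block} agree on the necks. They define a map $X\to\TT^m$ which is the projection onto $\TT^m$ on each cusp, and is constant on the funnel.

For a large integer $K$, let $X_K\to X$ be the pull-back of the covering $\R^m/2K\Z^m\to\TT^m$. The manifold $X_K$ is connected, and it is $2\eps$-good by (B1). It has $2^m$ cusps, each $2K$ times wider than those of $X$. It has $(2K)^m$ funnels, each isometric to that of $X$, and the deck group permutes them simply transitively.

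Consider the subgroup $\Gamma=2\Z^m/2K\Z^m$, of order $K^m$. Choose one funnel in each of its $2^m$ orbits, and write their union as
\[
\mathcal F=(-1,\infty)\times N,\qquad\text{with metric }\ \di r^2+e^{2r}g_N.
\]
Here $(N,g_N)$ is a disjoint union of $2^m$ equal cubic tori, and \emph{it does not depend on $K$}. We transport these coordinates to the translates $\gamma\mathcal F$, $\gamma\in\Gamma$. The union of the cusps of $X_K$ is $(-\infty,T_K)\times N$, with the same expression for the metric and with $T_K=\log K+\mathrm{const}$. There, $\Gamma$ acts on each torus by translations.

Take the tree in which every vertex has one parent and $K^m$ children, labelled by $\Gamma$. Put a copy of $X_K$ at each vertex, and glue its funnels $\gamma\mathcal F$ to the cusps of the child labelled $\gamma$. On each neck $(-1,T_K)\times N$, replace $e^r$ by
\[
h(r)=e^rp(r)\qquad\text{for }0\le r\le T\doteq\lfloor T_K\rfloor-1,
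\]
with $p$ as in Lemma \ref{lem_hill}. Call the resulting manifold $M_K$. It is built from copies of a single compact piece, so it is complete, with bounded curvature and positive injectivity radius. We fix $p$ so close to $1$ in $C^2$ that $M_K$ is $4\eps$-good for all large $K$.

\subsection{Resolvent estimates}
Let $q=(h^{m/2})''/h^{m/2}$, and let $I\subset\R^+$ be a non-degenerate compact interval inside a gap of $-\di^2/\di r^2+q$. Our aim is the following.

\begin{proposition}\label{prop_gap}
If $K$ is large enough, then $I\not\subset\sigma(M_K)$.
\end{proposition}

Let $Y\subset M_K$ be the part $\{r\ge0\}$ of a neck, together with the child to which it leads and all descendants of that child. Thus $\partial Y=\{0\}\times N$. The group $\Gamma$ acts isometrically on $Y$, and permutes the $K^m$ disjoint copies $Y_\gamma\subset Y$ of $Y$ in the next generation. For $U\subset Y$, we denote by $U'$ the union of the copies of $U$ in the sets $Y_\gamma$. Let $S=[0,3]\times N$ be the collar of $\partial Y$.

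Let $\LL=-\Delta$ on $Y$, with Dirichlet boundary condition, and write
\[
G=(\LL-z)^{-1},\qquad z=t+\ii\eta,\quad t\in I,\quad0<\eta\le1.
\]

\begin{lemma}\label{lem_transfer}
Given $\delta>0$, the following holds for all large $K$. For each $\eta\in(0,1]$, we have $\|\one_{S'}G\one_S\|\le\delta$ on a set of $t\in I$ of measure at least $|I|/2$.
\end{lemma}

\begin{proof}
Let $\{e_i\}_{i\ge1}$ be an orthonormal basis of $L^2(N)$ consisting of Fourier modes, each supported on one torus, with eigenvalues $\mu_1\le\mu_2\le\cdots$. On $[0,T]\times N$, we identify $\phi(r)$ with $h^{-m/2}\phi\,e_i$. This identification is isometric, and $\LL$ acts on $\phi$ as
\[
\LL_i=-\frac{\di^2}{\di r^2}+q+\frac{\mu_i}{h^2}.
\]
Let $\Pi_{i,J}$ be the orthogonal projection onto these functions with $\phi$ supported in an interval $J$. They all transform under the same character of $\Gamma$. Let $\Xi_i$ be the projection onto the subspace of $L^2(Y)$ belonging to that character. It commutes with $\LL$ and with $\one_{S'}$.

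Let $P$ be as in \eqref{eq_weak}. We claim that, for $4\le a\le T-1$,
\begin{equation}\label{eq_HS}
\|\Pi_{i,[a,a+1]}P\|_\HS\le C,\qquad\|\one_{S'}\Xi_iP\|_\HS\le C,
\end{equation}
with $C$ independent of $i$, $a$ and $K$. Indeed, $P$ is bounded from $L^2$ to $H^1$, and $h'/h$ is bounded. So the first operator factors, with uniformly bounded norm, through the Hilbert--Schmidt embedding $H^1(a,a+1)\subset L^2(a,a+1)$.

For the second one, let $u$ be in the range of $\Xi_iP$. Each function $|\Delta^ju|$ is $\Gamma$-invariant and has norm at most $C_j\|u\|$. The copies $S_\gamma\subset Y_\gamma$ of $S$ have $K^m$ disjoint neighbourhoods $(-1,4)\times N$, permuted by $\Gamma$, whose geometry is independent of $K$. Interior estimates give, for any fixed $s>n/2$,
\[
K^{m/2}\|u\|_{H^s(S_\gamma)}\le C\|u\|,\qquad\text{while}\qquad\|\one_{S'}u\|=K^{m/2}\|u\|_{L^2(S_\gamma)}.
\]
The embedding $H^s(S)\subset L^2(S)$ is Hilbert--Schmidt, and \eqref{eq_HS} follows.

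Since $\one_{S'}G\Pi_{i,J}=\one_{S'}\Xi_iG\Pi_{i,J}$, we can apply \eqref{eq_weak} and sum over $i$. We find a constant $C_1$ with the following property: for any $K$, $\eta$ and numbers $a_i\in[4,T-1]$,
\begin{equation}\label{eq_all_i}
\|\one_{S'}G\Pi_{i,[a_i,a_i+1]}\|\le C_1i^2\qquad\text{for all }i,
\end{equation}
outside a set of $t\in I$ of measure at most $|I|/4$.

Let $R_i=(\LL_i-z)^{-1}$, with Dirichlet conditions on an interval $(0,b_i)$, where $a_i+1<b_i\le\infty$. Here $h=e^rp$ on the whole interval. Let $\omega_i(r)=\omega(r-a_i)$, where $\omega$ is a fixed cut-off function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\phi$ supported in $[0,3]$, we have
\[
G\phi=\omega_iR_i\phi-G[\LL_i,\omega_i]R_i\phi.
\]
The first term vanishes on $S'$, and the commutator is supported in $[a_i,a_i+1]$. As $\one_S=\sum_i\Pi_{i,[0,3]}$, inequality \eqref{eq_all_i} implies
\begin{equation}\label{eq_sum}
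\|\one_{S'}G\one_S\|\le C_1\sum_ii^2d_i,\qquad d_i\doteq\|[\LL_i,\omega_i]R_i\one_{[0,3]}\|.
\end{equation}
It remains to choose $a_i$ and $b_i$.

For large $i$, take $a_i=4$ and $b_i=6$. On $(0,6)$ we have $q+\mu_ih^{-2}-t\ge2c^2\mu_i$, for a fixed $c>0$. Testing the equation for $R_i\phi$ against $e^{2c\sqrt{\mu_i}(r-3)_+}\overline{R_i\phi}$ and taking real parts, we get $d_i\le Ce^{-c\sqrt{\mu_i}}$. Since $\mu_i\asymp i^{2/m}$, there is $i_0$, independent of $K$ and $z$, such that the terms with $i>i_0$ contribute at most $\delta/2$ to \eqref{eq_sum}.

For $i\le i_0$, take $a_i=T-1$ and $b_i=\infty$. As $\mu_ih^{-2}\to0$ at infinity, the essential spectrum of $\LL_i$ does not meet $I$. So there is a compact set $I_0\subset I$, with $|I\setminus I_0|\le|I|/4$, which avoids the spectra of $\LL_1,\dots,\LL_{i_0}$. For $z\in I_0+\ii[0,1]$, the operators $R_i\one_{[0,3]}:L^2(\R^+)\to H^1(\R^+)$ are compact, depend continuously on $z$, and do not depend on $K$. Their restrictions to $[T-1,T]$ therefore tend to zero in norm as $T\to\infty$, uniformly in $z$. Hence, for large $K$ and $t\in I_0$, these terms also contribute at most $\delta/2$.
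\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_gap}]
Let $G'$ be the direct sum of the Dirichlet resolvents of the $Y_\gamma$, so that
\[
\|\one_{U'}G'\one_{V'}\|=\|\one_UG\one_V\|\qquad\text{for }U,V\subset Y.
\]
Let $\chi:Y\to[0,1]$ vanish outside $Y'$ and equal $1$ on $Y'\setminus S'$. On $S'$, let it be a fixed smooth function of $r$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Then
\begin{equation}\label{eq_gre}
\chi G=G'\chi+G'[\LL,\chi]G.
\end{equation}
The commutator is supported in $S'$, and Caccioppoli's inequality gives
\begin{equation}\label{eq_cacc}
\|[\LL,\chi]Gf\|\le C_0\big(\|\one_{S'}Gf\|+\|\one_{S'}f\|\big),
\end{equation}
with $C_0$ independent of $K$ and $z$. Fix $K$ as in Lemma \ref{lem_transfer}, for $\delta=1/(2C_0)$. The constants $B_i$ below may depend on $K$, but not on $\eta$.

We partition $Y$ into the generations
\[
Z_0=(Y\setminus Y')\cup S',\qquad Z_1=(Z_0\setminus S)',\qquad Z_j=Z_{j-1}'\quad(j\ge2),
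\]
and set $\alpha_j=\|\one_{Z_j}G\one_S\|$ and $g_{j,l}=\|\one_{Z_j}G\one_{Z_l}\|$. Since $\LL$ is real and self-adjoint, $g_{j,l}=g_{l,j}$. The set $Z_0$ is compact, so $\one_{Z_0}P$ is Hilbert--Schmidt by elliptic regularity. By \eqref{eq_weak} and Lemma \ref{lem_transfer}, there is $B_0$ such that, for each $\eta\in(0,1]$, some $t\in I$ satisfies
\[
g_{0,0}\le B_0,\qquad C_0\|\one_{S'}G\one_S\|\le\tfrac12.
\]

For this $t$, we multiply \eqref{eq_gre} on the left by $\one_{Z_j}$, and on the right by $\one_S$, $\one_{Z_0}$ and $\one_{Z_l}$ in turn. Using \eqref{eq_cacc} and $Z_j\subset Z_{j-1}'$, we obtain for $j,l\ge1$
\begin{align*}
\alpha_j&\le\tfrac12\alpha_{j-1},\\
g_{j,0}&\le\big(1+C_0(B_0+1)\big)\alpha_{j-1},\\
g_{j,l}&\le g_{j-1,l-1}+C_0\,\alpha_{j-1}\,g_{0,l}.
\end{align*}
As $\alpha_0\le B_0$, the first two inequalities give $\alpha_j+g_{j,0}\le B_12^{-j}$ for all $j\ge0$. The third becomes $g_{j,l}\le g_{j-1,l-1}+B_22^{-j-l}$, and iteration yields $g_{j,l}\le B_32^{-|j-l|}$. By Schur's test, $\|G\|\le3B_3$.

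Choose $\eta\in(0,1]$ with $\eta<1/(3B_3)$. Then $\|G\|<1/\eta$, so the corresponding $t$ is not in the spectrum of $\LL$. Every compact subset of $M_K$ lies in the interior of a copy of $Y$, because finitely many vertices have a common ancestor. Hence, for some $c>0$,
\[
\|\Delta u+tu\|\ge c\|u\|\qquad\forall\,u\in C_c^\infty(M_K).
\]
By essential self-adjointness, $t\notin\sigma(M_K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gap}]
Choose $\eps>0$ with $\Lambda-4\eps\ge(1+4\eps)\lambda$, and fix $X$ and $p$ as above. By Lemma \ref{lem_hill}, we can take $I$ with $\min I>(1+4\eps)c\lambda_*/\lambda$. For large $K$, the manifold $M_K$ is $4\eps$-good, and Proposition \ref{prop_gap} provides $t\in I\setminus\sigma(M_K)$.

Let $M$ be obtained by multiplying the metric of $M_K$ by $\beta=\lambda(M_K)/\lambda$. By the choice of $\eps$ and by Cheng's theorem,
\[
1+4\eps\le\beta\le(1+4\eps)\frac{\lambda_*}\lambda.
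\]
Hence $M$ has $\Sec\ge-1$ and $\lambda(M)=\lambda$, while $t/\beta>c$ does not belong to $\sigma(M)$.
\end{proof}

\end{document}
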